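# On the solvability of sum-networks with three sources or three terminals

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a sum-network, every terminal of a directed acyclic network with unit-capacity edges wants the sum of the symbols generated at the sources. Solvability is known to reduce to connectivity when there are at most two sources or at most two terminals, and to a cut condition when there are three of each. We show that no algorithm decides solvability once there are three sources and arbitrarily many terminals, or three terminals and arbitrarily many sources. This holds for linear block codes and for arbitrary codes. In fact, every network coding problem is equivalent to a sum-network with three sources, and every vector linear network coding problem is equivalent to a sum-network with three terminals. We also show that it is undecidable whether a three-source sum-network has capacity 1. Finally, we give a three-source sum-network of capacity 32/35, which disproves a conjecture of Rai and Das.

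**Keywords:** network coding, function computation, sum-network, undecidability, entropy region

## I. Introduction

Network coding gives a complete answer to the multicast problem: a rate is achievable exactly when the min-cuts allow it [1]. One would like a similar answer when the terminals want a function of several sources. The sum is the natural first function to study, and work on it has proceeded by fixing the number of sources or terminals and looking for a graph-theoretic criterion.

Such criteria were found for two sources, for two terminals, and for three of each. The next cases are three sources with any number of terminals, and three terminals with any number of sources. We show that in both cases there is no effective criterion of any kind.

### A. Standard definitions and review of known results

An *ms/nt sum-network* is a directed acyclic multigraph with $m$ sources and $n$ terminals.

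**Definition 1.** Let $A$ be a nontrivial finite abelian group. A sum-network is *solvable over $A$* if, with each source generating one symbol of $A$ and each edge carrying one symbol of $A$, some code lets every terminal recover the sum of the source symbols. Nodes may apply arbitrary functions. As in [3], a network is *solvable* if it is solvable over at least one finite field.

**Definition 2.** In an $(a,b)$ *code* over a finite field $F$, the source symbols lie in $F^a$ and the edge symbols in $F^b$. The code is *linear* if all its maps are $F$-linear. The *capacity* over $F$ is the supremum of $a/b$ over all $(a,b)$ codes with which every terminal recovers the sum.

The results closest to ours are the following.

- With at most two sources or at most two terminals, a sum-network is solvable if and only if every source has a path to every terminal [2].
- Shenvi and Dey [3] characterized solvable 3s/3t networks by a condition on two edges. They showed that scalar linear codes suffice there, and that a connected nonsolvable network has capacity $2/3$.
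- Song, Cai, Yuen and Feng [4] gave a polynomial-time criterion for the "terminal-separable" 3s/nt networks. The general 3s/nt case was left open.
- Rai and Das [5] constructed 3s/nt and ms/3t networks of capacity $r/(r+1)$ for each integer $r\ge2$. They conjectured that no other value strictly between 0 and 1 occurs in these classes.
- Rai and Dey [6] showed that every communication network has a solvably equivalent sum-network. The numbers of sources and terminals in their construction both grow with the given network.
- Solvability of general networks is undecidable [7]. It is also undecidable whether a matroid is multilinear [8], entropic [9] or almost entropic [10].

### B. Our contribution

1. We convert any network coding problem, in polynomial time, into an equivalent sum-network with **three** sources (Theorem 1). The equivalence holds alphabet by alphabet, for linear and for nonlinear codes.
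2. We construct a sum-network with **three** terminals that is solvable, by any code, exactly when the given problem has a vector linear solution (Theorem 2).
3. We deduce that solvability is undecidable in both classes, and that achievability of rate 1 is undecidable for three sources (Theorem 3). By [2], the number three cannot be lowered.
4. We disprove the conjecture of [5] for three sources (Theorem 4).

The obstacle to such a reduction is that three sources supply only three symbols, while a general problem has many independent messages. We store all $k$ messages inside one source symbol $x$ and represent an edge of the given problem by a symbol $y+\theta(x)$. The main new device forces $\theta(x)$ to occupy only a $1/k$ fraction of an edge, although every edge has unit capacity.

Several auxiliary steps are borrowed. Relabeling edge symbols to expose a group operation follows [12], and describing a matroid by functional dependencies follows [13]. The use of type classes follows [14]. The entropy criterion for a subgroup used in Theorem 2 is the exact case of the sumset theory in [15].

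Section II gives the constructions, Section III states the results, and Section IV proves them.

## II. Notations and new definitions

For a family $(\theta_i)$ and a set $B$ of indices, we write $\theta_B=(\theta_i)_{i\in B}$. For a set function $h$, we write $h(i\mid B)=h(B\cup\{i\})-h(B)$. The closure of the set of entropy vectors of finite random variables indexed by $I$ is denoted by $\overline{\Gamma^*_I}$. It is a convex cone of polymatroids [16].

**Definition 3.** A *system* $\mathscr D$ consists of a finite set $I$ of variables, a set $M\subseteq I$ of $k\ge2$ *messages*, and a finite set of *rules* $B\to i$ with $\emptyset\ne B\subseteq I\setminus\{i\}$.

- A *$q$-ary solution* is a family of functions $\theta_i:Q^k\to Q$, where $|Q|=q\ge2$, such that the messages are the $k$ coordinates and $\theta_i$ is a function of $\theta_B$ for every rule $B\to i$.
- A *linear solution of dimension $d$ over $F$* is a solution in which $Q=F^d$ and every $\theta_i$ is linear.
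- A *limit solution* is an $h\in\overline{\Gamma_I^*}$ with $h(i)\le1$ for all $i$, $h(M)=k$, and $h(i\mid B)=0$ for every rule.

By passing to row spaces, a linear solution is equivalent to a family of subspaces $U_i\subseteq F^{kd}$ of dimension at most $d$ such that $\sum_{m\in M}U_m=F^{kd}$ and $U_i\subseteq\sum_{b\in B}U_b$ for every rule. We assume that the input system $\mathscr D$ contains the rule $M\to i$ for each $i\notin M$. These rules do not affect its $q$-ary or linear solutions.

An acyclic communication network with $k\ge 2$ messages defines a system. Its variables are the messages and the edges. Its rules say that each edge, and each demanded message, is determined by what is available at the relevant node. Apart from trivial cases, which can be removed beforehand, these rules have the required form. The $q$-ary and linear solutions of the system are exactly those of the network.

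We also need one auxiliary system. The system $\mathscr H_k$ has messages $n_1,\dots,n_k$, further variables $c_1,\dots,c_k$, and only the rules $\{c_j\}\to n_l$ for $l\ne j$.

A *link* with given inputs is a single edge whose tail receives an edge from each input. An input is either a source or the head of an earlier link. A terminal *reads* a source or a link through an edge of its own. So the symbol on a link can be any function of its inputs, and that one symbol is all that its readers receive.

**Definition 4 (the network $\mathscr S(\mathscr D)$).** The sources are $x,y,z$, and $\Sigma=x+y+z$. Each terminal has two inputs and is denoted by that pair. The last column of the table shows the intended code and is not part of the definition.

| Link | Inputs | Terminal | Intended symbol |
|---|---|---|---|
| $P_i$, $i\in I$ | $x,y$ | $(P_i,S_i)$ | $y+\theta_i(x)$ |
| $S_i$, $i\in I$ | $x,z$ | | $z+x-\theta_i(x)$ |
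| $D_\rho$, for a rule $\rho=(B\to i)$ | $P_B,y$ | $(D_\rho,S_i)$ | $y+\theta_i(x)$ |
| $E$ | $P_M,y$ | $(E,z)$ | $x+y$ |
| $W$ | $x,z$ | $(W,y)$ | $x+z$ |
| $R_i$, $i\in I$ | $P_i,W$ | $(R_i,x)$ | $\Sigma+\theta_i(x)$ |

The first four rows form the *module* of $\mathscr D$. The network $\mathscr S(\mathscr D)$ consists of:

1. the whole table for $\mathscr D$;
2. the whole table for $\mathscr H_k$, with $x$ and $y$ interchanged and all names primed;
3. a terminal $(R_i,R'_{c_j})$ for every $i\in I$ and $1\le j\le k$.

**Definition 5 (the network $\mathscr T(\mathscr D)$).** A *tap* of a source $a$ is a link whose inputs are $a$ and a new source, called the *mask* of the tap. To *tap $a$ into* a link is to make a new tap of $a$ an input of that link.

The *first half* of $\mathscr T(\mathscr D)$ has sources $e$, $w$, $u_i$ for $i\in I$, and $d_\rho^1,d_\rho^2$ for each rule $\rho$. Its links are as follows.

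- $P_i$ has as inputs $u_i$ and the taps into it. The source $e$ is tapped into $P_m$ for each $m\in M$. For $\rho=(B\to i)$, each $d^t_\rho$ is tapped into $P_b$ for each $b\in B$.
- $S_i$ has as inputs $u_i$ and the sources $d_\rho^t$ of all rules $\rho$ with conclusion $i$.
- $W$ has as inputs $w$ and all size taps of this half, defined next.

The *second half* is built in the same way from $\mathscr H_k$, with primed names. For $i\in I$, $1\le j\le k$ and $t\in\{1,2\}$, a further source $\sigma_{ij}^t$ is tapped into $P_i$ and, by a second tap, into $P'_{c_j}$. These are the *size taps* of the first and second half respectively.

There are three terminals.

- $t_1$ reads $W$, all links $P_i,S_i$ and all masks of the first half. From the second half it reads all links $P'$ and the sources $e'$, $w'$ and $d'^{\,t}_\rho$.
- $t_2$ is defined symmetrically, with the halves interchanged.
- $t_3$ reads all links $S,S',W,W'$, the sources $e,e'$, and the masks of all taps other than size taps.

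Both networks can be constructed in polynomial time. In both, every source has a path to every terminal, and no path contains more than two links.

## III. Results

**Theorem 1 [Three sources].** *Let $\mathscr D$ be a system with $k$ messages.*

*A. $\mathscr S(\mathscr D)$ is solvable over an abelian group $A$ if and only if $|A|=q^k$ for some $q$ such that $\mathscr D$ has a $q$-ary solution.*

*B. $\mathscr S(\mathscr D)$ has a linear $(n,n)$ code over $F$ if and only if $k$ divides $n$ and $\mathscr D$ has a linear solution of dimension $n/k$ over $F$.*

*C. Over every finite field, the capacity of $\mathscr S(\mathscr D)$ is at most 1. It equals 1 if and only if $\mathscr D$ has a limit solution.*

**Theorem 2 [Three terminals].** *Let $F$ be a finite field of characteristic $p$. The following are equivalent.*

1. *$\mathscr T(\mathscr D)$ has an $(n,n)$ code over $F$, linear or not, for some $n$.*
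2. *$\mathscr T(\mathscr D)$ has a linear $(n,n)$ code over $F$ for some $n$.*
3. *$\mathscr D$ has a linear solution over $F_p$.*

**Theorem 3 [Undecidability].** *Let $F$ be any fixed finite field.*

*A. Solvability is undecidable for 3s/nt sum-networks, and also for ms/3t sum-networks.*

*B. In each of these classes, it is undecidable whether a linear code of rate 1 over $F$ exists.*

*C. It is undecidable whether a 3s/nt sum-network has capacity at least 1 over $F$.*

**Theorem 4 [A new capacity value].** *There is a 3s/25t sum-network whose capacity is $32/35$ over every finite field.*

Theorem 1 also shows that two conclusions of [3] fail when the number of terminals is allowed to grow.

**Corollary 1.** *Some solvable three-source sum-network has no linear code of rate 1 over any finite field. Some three-source sum-network has capacity 1 over every finite field but is solvable over no finite abelian group.*

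The proofs use four lemmas.

**Lemma 1.** *Let $h$ be a polymatroid on the variables of $\mathscr H_k$ with $h(\{n_1,\dots,n_k\})\ge1$ and $h(n_l\mid c_j)\le\eta$ for all $l\ne j$. Then $h(c_j)\ge1-1/k-(k-1)\eta$ for some $j$.*

**Lemma 2.** *Let $P(x,y)$ and $S(x,z)$ take at most $|A|$ values each and jointly determine $\Sigma$. Then, after renaming their symbols, $P=y+\theta(x)$ and $S=z+x-\theta(x)$ for a function $\theta:A\to A$ that depends only on $S$.*

In the next lemma the code is an $(a,b)$ code with $b/a=1+s$. The sources are independent and uniform, and entropies are normalized so that $H(x)=1$.

**Lemma 3.** *A. Suppose $P$ and $D$ are functions of $(x,y)$, $S$ is a function of $(x,z)$, and $H(P),H(S)\le1+s$. If each of $(P,S)$ and $(D,S)$ determines $\Sigma$, then $H(P\mid D)\le2s$.*

*B. In any module, the function $g(B)=H(P_B\mid y)$ satisfies $g(M)=1$, and $g(i\mid B)\le2s$ for every rule $B\to i$.*

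*C. In $\mathscr S(\mathscr D)$, we have $H(P_i\mid y)+H(P'_{c_j}\mid x)\le1+6s$ for all $i$ and $j$.*

**Lemma 4.** *In any solution of $\mathscr T(\mathscr D)$ over $A$, the link symbols can be renamed so that the following hold.*

1. *A tap of $a$ with mask $\mu$ carries $\mu+g(a)$, where $g$ is a function depending on the tap and $g(0)=0$.*
2. *Every other link carries the sum of its inputs.*
3. *The functions $\pi,\pi'$ of the two taps of a source $\sigma=\sigma^t_{ij}$ satisfy $\pi(\sigma)+\pi'(\sigma)=\sigma$.*

## IV. Proofs

We first state the known results that we use. Let $r$ be the rank function of a matroid. The matroid is *entropic* if a positive multiple of $r$ is an entropy vector, and *almost entropic* if $r\in\overline{\Gamma^*}$. It is *multilinear over $F$* if a positive multiple of $r$ is the dimension function of a family of subspaces over $F$.

**Lemma 5.**

*A. [8] For each fixed field $F$, it is undecidable whether a matroid is multilinear over $F$.*

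*B. [9] From an instance of the uniform word problem for finite groups, which is undecidable, one can compute a finite family of matroids with the following property. On a positive instance, some member is multilinear over some field. On a negative instance, no member is entropic.*

*C. [10] It is undecidable whether a matroid is almost entropic.*

We also use Han's inequality [17]: every polymatroid satisfies $\sum_{j\in M}h(M\setminus\{j\})\ge(|M|-1)h(M)$.

**Proof of Lemma 1:**

By Han's inequality, $h(\{n_l:l\ne j\})\ge1-1/k$ for some $j$. By submodularity, the left side is at most $h(c_j)+(k-1)\eta$. ∎

**Proof of Lemma 2:**

Put $x=0$. The maps $y\mapsto P(0,y)$ and $z\mapsto S(0,z)$ must be injective, so they use all available symbols. Rename the symbols so that both maps are the identity. The decoder then sends $(y,z)$ to $y+z$, so it is addition.

Hence $P(x,y)+S(x,z)=x+y+z$ for all $x,y,z$. Take $\theta(x)=x-S(x,0)$. Setting $z=0$ gives $P=y+\theta(x)$, and the formula for $S$ follows. Both $\theta$ and the renaming of $S$ depend only on $S$. ∎

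**Proof of Lemma 3:**

*Part A.* The variable $S$ is independent of $\Sigma$, so $H(S,\Sigma)=H(S)+1$. Given $(x,y)$, it determines $z$, so $H(S\mid x,y)=1$. By submodularity,

$$
\begin{aligned}
H(P)+H(D)+2H(S)&\ge H(P,S,\Sigma)+H(D,S,\Sigma)\\
&\ge H(P,D,S)+H(S,\Sigma)\\
&\ge H(P,D)+H(S)+2.
\end{aligned}
$$

Thus $H(P\mid D)\le H(P)+H(S)-2\le2s$.

*Part B.* The terminal $(E,z)$ shows that $(P_M,y)$ determines $x$, so $g(M)=1$. For $\rho=(B\to i)$, Part A gives $H(P_i\mid P_B,y)\le H(P_i\mid D_\rho)\le2s$.

*Part C.* Write $P=P_i$, $R=R_i$, $R'=R'_{c_j}$, $\alpha=H(P\mid y)$ and $\beta=H(P'_{c_j}\mid x)$. The terminal $(W,y)$ shows that $W$ determines $x+z$. Since $x+z$ is independent of $(x,y)$,

$$H(P,W\mid\Sigma)\ge H(x+z\mid\Sigma)+H(P\mid x+z,y)=1+\alpha.$$

So $I(P,W;\Sigma)\le2+2s-(1+\alpha)$, and therefore

$$H(\Sigma\mid R)\ge H(\Sigma\mid P,W)\ge\alpha-2s.$$

The terminal $(R,x)$ gives $I(R;x,\Sigma)\ge I(R;\Sigma\mid x)=1$. Hence

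$$I(R;x\mid\Sigma)\ge1-I(R;\Sigma)=H(\Sigma\mid R)\ge\alpha-2s.$$

In the same way, $I(R';y\mid\Sigma)\ge\beta-2s$. The pair $(R,R')$ determines $\Sigma$, and $x,y$ are independent given $\Sigma$. So

$$2+2s\ge H(R,R')\ge1+I(R,R';x,y\mid\Sigma)\ge1+\alpha+\beta-4s. \qquad ∎$$

**Proof of Lemma 4:**

We repeatedly use the fact that a link which determines a variable taking all $|A|$ values is a bijective function of that variable.

Fix all sources except $u_i$ and the masks $\mu_1,\dots,\mu_r$ of the taps into $P_i$. Among the inputs of $t_2$, only $P_i$ can vary. So, for every such fixing, $P_i$ is a bijective function of $u_i+\sum_l\mu_l$.

In particular, the symbol $G_l(\mu_l,a_l)$ on the $l$-th tap is bijective in $\mu_l$. Rename it so that $G_l(\mu,0)=\mu$. Taking all tapped sources to be zero now shows that $P_i$ is a bijective function of the sum of its inputs. Rename $P_i$ to equal that sum.

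For arbitrary fixed values $a_l$, the expression $u_i+\sum_lG_l(\mu_l,a_l)$ depends only on $u_i+\sum_l\mu_l$. Replacing $(u_i,\mu_l)$ by $(u_i-\delta,\mu_l+\delta)$ gives $G_l(\mu_l+\delta,a_l)=G_l(\mu_l,a_l)+\delta$. So each tap has the stated form.

Next, vary only the inputs of $S_i$, with all other sources zero. Among the inputs of $t_3$, only $S_i$ varies. It is therefore a bijective function of the sum of its inputs. The same argument applies to $W$, on varying $w$ and the masks of its taps. The second half is symmetric.

Finally, vary only $w,w'$ and $\sigma$. The varying inputs of $t_3$ are $W=w+\pi(\sigma)$ and $W'=w'+\pi'(\sigma)$. The case $\sigma=0$ shows that $t_3$ outputs $W+W'$. This output must equal $w+w'+\sigma$. ∎

**Proof of Theorem 1, Parts A and B:**

**Sufficiency:**

Let $|A|=q^k$. Since $A$ is abelian, it has a subgroup $U$ of order $q$. Let $V$ be a set of coset representatives of $U$, so $|V|=q^{k-1}$. Identify $A$ with $Q^k$ and $U$ with $Q$. A solution of $\mathscr D$ then gives functions $\theta_i:A\to U$.

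For the primed part, let $\theta'_{n_l}(y)\in U$ be the $l$-th coordinate of $y$. Let $\theta'_{c_j}(y)\in V$ encode all coordinates of $y$ except the $j$-th.

Send the symbols in the last column of the table. The link $D_\rho$ subtracts $y$ from its other inputs to get $\theta_B(x)$, and from this it computes $\theta_i(x)$. The link $E$ recovers $x$ in the same way. Also $R_i=P_i+W$. Each terminal in the table can then recover $\Sigma$.

The terminal $(R_i,R'_{c_j})$ computes $\theta'_{c_j}(y)-\theta_i(x)$. Every element of $A$ has a unique expression $v-u$ with $v\in V$ and $u\in U$. So this terminal learns $\theta_i(x)$, and hence $\Sigma$.

For a linear solution, take $U$ and $V$ to be complementary subspaces and take all identifications to be linear. The resulting code is linear.

**Necessity:**

Suppose $\mathscr S(\mathscr D)$ is solved over $A$. Apply Lemma 2 to the terminals $(P_i,S_i)$ and $(D_\rho,S_i)$. After renaming, $P_i=y+\theta_i(x)$, and $D_\rho=y+\theta_i(x)$ with the same $\theta_i$.

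Since $D_\rho$ is a function of $(P_B,y)$, the function $\theta_i$ is determined by $\theta_B$. The terminal $(E,z)$ shows that $\theta_M(x)$ determines $x$. The same statements hold for the primed functions. It remains to bound the range of each $\theta_i$.

The link $W$ determines $x+z$, so we may rename it to be $x+z$. At $x=0$, the pair $(P_i,W)$ ranges over all of $A^2$, and the terminal $(R_i,x)$ must recover $y+z$ from $R_i$. Hence $R_i$, as a function of its two inputs, is a bijective function of their sum. After renaming,

$$R_i=\Sigma+\theta_i(x),\qquad R'_{c_j}=\Sigma+\theta'_{c_j}(y).$$

Let $u=\theta_i(x)$ and $v=\theta'_{c_j}(y)$, and choose $z$ so that $\Sigma=-u$. The terminal $(R_i,R'_{c_j})$ receives $(0,v-u)$ and outputs $-u$. Thus $v-u$ determines $(u,v)$, and

$$|\theta_i(A)|\cdot|\theta'_{c_j}(A)|\le|A|\qquad\text{for all }i,j. \tag{1}$$

Apply Lemma 1 with $\eta=0$ to the entropies of the $\theta'(y)$, taken to base $|A|$ with $y$ uniform. Some $j$ has $|\theta'_{c_j}(A)|\ge|A|^{1-1/k}$. By (1), $|\theta_i(A)|\le|A|^{1/k}$ for every $i\in I$.

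Since $\theta_M$ is injective, each message takes exactly $q=|A|^{1/k}$ values, and $\theta_M$ is a bijection onto the product of the message ranges. Embedding every range in a set of size $q$ gives a $q$-ary solution of $\mathscr D$.

If the code is linear, so are the renamings in Lemma 2 and the functions $\theta_i$. This gives a linear solution of dimension $n/k$. ∎

**Proof of Theorem 1, Part C:**

Every path from $x$ to the terminal $(E,z)$ contains $E$. So the capacity is at most 1.

**Necessity:**

Take an $(a,b)$ code with $b/a=1+s$, and let $g(B)=H(P_B\mid y)$. Apply Lemma 3B to the primed module, and then Lemma 1 with $\eta=2s$. Some $j$ satisfies

$$H(P'_{c_j}\mid x)\ge1-1/k-2(k-1)s.$$

Together with Lemma 3B and 3C, this gives

$$g(i)\le\frac1k+(2k+4)s,\qquad g(M)=1,\qquad g(i\mid B)\le2s$$

for every variable and every rule. The function $g$ is an average of scaled entropy vectors, so it lies in $\overline{\Gamma_I^*}$. If the capacity is 1, we can let $s\to0$. Any limit point of $kg$ is then a limit solution.

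**Sufficiency:**

Let $h$ be a limit solution and let $0<\delta<1$. Choose random variables $(X_i)_{i\in I}$ with a rational joint distribution whose entropies, to base $|F|$, are within $\delta$ of $h$. Let $T$ be their joint type class of length $n$, for a large admissible $n$.

The projection $T_B$ of $T$ onto the variables in $B$ is a type class of size $|F|^{n(H(X_B)+o(1))}$. By symmetry, all fibers of $T_{B\cup\{i\}}\to T_B$ have the same size.

Put $N=\lfloor(1-\delta)n\rfloor$ and $A=F^{kN}$. Since $k\ge2$, we have $|T_M|\ge|A|$ for large $n$. Choose a map $\tau:A\to T$ such that $\tau_M$ is injective.

Encode $\tau_i(x)$ injectively by a vector $\theta_i(x)\in F^N$ and at most $3\delta n$ extra symbols. For each rule $B\to i$, the position of $\tau_i(x)$ in its fiber over $\tau_B(x)$ also takes at most $3\delta n$ symbols. Let $\xi(x)$ be the concatenation of all these extra symbols and positions. Its length is at most $3\delta nL$, where $L$ is the number of variables plus the number of rules.

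Now $(\theta_M,\xi)$ determines $x$, and $(\theta_B,\xi)$ determines $\theta_i$ for every rule. Use the code from Part A with $U=F^N$, and append $\xi(x)$ to every $P_i$. The links $D_\rho$ and $E$ receive $\xi$ with their inputs, and all other links and terminals ignore it. This is a zero-error code of rate at least $kN/(kN+3\delta nL)$, which tends to 1 as $\delta\to0$. ∎

**Proof of Theorem 2:**

Statement 2 implies Statement 1. We prove the other two implications.

**Statement 3 implies Statement 2:**

It suffices to give a linear code over $F_p$, since the same matrices work over $F$. Let $A=F_p^{kd}$, split into $k$ blocks of dimension $d$, and let $(U_i)$ be the subspaces of a linear solution. Let $\pi'$ be the projection onto the first block, and let $\pi=\mathrm{id}-\pi'$.

Choose linear maps $\lambda_i:A\to A$ with image $U_i$ and $\lambda_i\pi=0$. This is possible because $\dim U_i\le d$. The spanning and containment conditions provide linear maps $g_{e,m}$ and $g_{\rho,b}$ such that

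$$\sum_{m\in M}\lambda_mg_{e,m}=\mathrm{id},\qquad \sum_{b\in B}\lambda_bg_{\rho,b}=\lambda_i\quad\text{for }\rho=(B\to i). \tag{2}$$

For the second half, let $\lambda'_{n_l}$ have the $l$-th block as its image. Let $\lambda'_{c_j}$ have as its image the sum of all blocks except the $j$-th, with $\lambda'_{c_j}\pi'=0$. Choose maps $g'$ satisfying the analogue of (2).

Use a code of the form described in Lemma 4, with these maps on the taps, and with $\pi$ and $\pi'$ on the size taps. The terminal $t_3$ adds its inputs and obtains the sum of all sources.

The terminal $t_1$ subtracts the known masks from $P_i-S_i$ and calls the result $\Delta_i$. By (2) and $\lambda_i\pi=0$, we have $\sum_i\lambda_i\Delta_i=e$. It also forms $\sum S+W+\sum P'$ and removes the terms $g'(e')$ and $g'(d'^{\,t}_\rho)$, which it knows. The result is the sum of all sources except $e$, $e'$, $w'$, the $d'^{\,t}_\rho$, and the masks of the first-half taps that are not size taps. It has all of these, so it recovers the total. The terminal $t_2$ is symmetric.

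**Statement 1 implies Statement 3:**

Let $A=F^n$, and put the code in the form of Lemma 4. All entropies below are to base $|A|$.

*Step 1: what $t_1$ must decode.* Set all masks and the sources $e',w',d'^{\,t}_\rho$ to zero. For arbitrary values of $e$, $d^t_\rho$ and $\sigma^t_{ij}$, choose the $u_i$, $w$ and the $u'$ so that all links $S_i$, $W$ and $P'$ carry zero. By Lemma 4, the sum of all sources is then $e$.

The only inputs of $t_1$ that can be nonzero are the $P_i$. They form the vector $\gamma(e)+N^1+N^2\in A^I$, where $\gamma(e)$ is supported on $M$ and

$$
N^t=\sum_{\rho=(B\to i)}\Big(\sum_{b\in B}g^t_{\rho,b}(d^t_\rho)\,\mathbf 1_b-d^t_\rho\,\mathbf 1_i\Big)+\sum_{i,j}\pi^t_{ij}(\sigma^t_{ij})\,\mathbf 1_i .
$$

Here $a\mathbf 1_i$ denotes the vector with $a$ in position $i$ and zero elsewhere. The functions $g$ and $\pi$ need not be linear.

Take $e$, the $d^t_\rho$ and the $\sigma^t_{ij}$ to be independent and uniform, and put $N=N^1+N^2$. Since $\gamma(e)+N$ determines $e$,

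$$H(\gamma(e)+N)=H(N)+1. \tag{3}$$

The same argument at $t_2$ gives a corresponding vector $N'$ for the second half.

*Step 2: a polymatroid.* For a random vector $Y\in A^I$, define

$$\varphi_Y(B)=|B|+H(Y_{I\setminus B})-H(Y).$$

This function is submodular and vanishes on the empty set. It is monotone because each coordinate has entropy at most 1.

For $Y=N^1$, $N^2$ or $N$, and with $t$ chosen so that $N^t$ is a summand of $Y$, we have the following.

(a) For each rule $\rho=(B\to i)$,
$$\varphi_Y(i\mid B)=1-H(Y_i\mid Y_{I\setminus(B\cup\{i\})})=0.$$
Indeed, once all sources but $d^t_\rho$ are fixed, the conditioning coordinates are constant and $Y_i$ is uniform.

(b) For all $i$ and $j$,
$$\varphi_Y(i)=1-H(Y_i\mid Y_{I\setminus\{i\}})\le1-H(\pi^t_{ij}(\sigma^t_{ij})),$$
because $\sigma^t_{ij}$ affects only coordinate $i$.

In addition:

(c) $\varphi_N(M)\ge1$. This follows from (3), since $H(\gamma(e)+N)\le|M|+H(N_{I\setminus M})$.

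The corresponding statements hold for $N'$. By Lemma 1, some $j$ has $\varphi_{N'}(c_j)\ge1-1/k$. For this $j$, statement (b) for $N'$ gives $H(\pi'^{\,t}_{ij}(\sigma^t_{ij}))\le1/k$ for all $i,t$.

The two tap functions sum to $\sigma^t_{ij}$, so $H(\pi^t_{ij}(\sigma^t_{ij}))\ge1-1/k$. By (b),

$$\varphi_Y(i)\le1/k\qquad\text{for all }i\in I\text{ and }Y\in\{N^1,N^2,N\}. \tag{4}$$

*Step 3: a subgroup.* By (4), (a) and the rules $M\to i$, we have $\varphi_{N^t}(I)\le1$. By (c), $\varphi_N(I)\ge1$. Therefore

$$H(N^t)\ge|I|-1\ge H(N).$$

Since $N^1$ and $N^2$ are independent, $H(N)\ge H(N^t)$. So all three entropies equal $|I|-1$.

It follows that $I(N;N^2)=H(N)-H(N^1)=0$. Hence the translates $N^1+v$, for $v$ in the support of $N^2$, all have the same law. That support contains 0. So the law of $N^1$ is invariant under the subgroup $\Lambda$ generated by the support of $N^2$. Consequently,

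$$H(N^1)\ge\log|\Lambda|\ge H(N^2)=H(N^1).$$

Equality forces $N^1$ to be uniform on a coset of $\Lambda$. This coset contains 0, so $N^1$ and $N$ are uniform on $\Lambda$.

Let $U_i$ be the image of $A\mathbf 1_i$ in $A^I/\Lambda$. This quotient is an $F_p$-vector space of size $|A|$, and

$$\varphi_N(B)=\log\Big|\sum_{i\in B}U_i\Big|.$$

By (4), each $U_i$ has at most $1/k$ of the full dimension. By (c), the message subspaces span the quotient, so its dimension is divisible by $k$. By (a), the rules hold as containments. Thus $(U_i)$ is a linear solution over $F_p$. ∎

**Proof of Theorem 3:**

Deleting loops does not affect any of the representability notions, and matroids of rank at most 1 are linear. So consider a loopless matroid of rank $k\ge2$, with rank function $r$.

Define a system whose variables are the elements and whose messages form a basis. Include the rule $B\to i$ whenever $i\notin B$ lies in the closure of $B$.

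Suppose a polymatroid $h$ satisfies $h(i)\le1$, $h(M)=k$ and all the rules. Every basis then has value $k$, so every independent set has value equal to its size. The rules now give $h=r$. It follows that:

- a $q$-ary solution makes the matroid entropic;
- a linear solution over $F$ exists exactly when the matroid is multilinear over $F$;
- a limit solution exists exactly when the matroid is almost entropic.

Part B follows from Lemma 5A, Theorem 1B and Theorem 2. Part C follows from Lemma 5C and Theorem 1C.

For Part A, use the family in Lemma 5B. On a positive instance, some member is multilinear over some field. A representation is a solution of finitely many polynomial equations and inequations with integer coefficients. By the Nullstellensatz, one exists over a finite field, and hence over its prime field $F_p$. Both $\mathscr S$ and $\mathscr T$ for this member are then solvable over some $F_p^n$, which is the additive group of a finite field.

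On a negative instance, no member is entropic. By Theorems 1A and 2, none of the associated networks is solvable. An algorithm for either class would therefore decide the uniform word problem for finite groups. ∎

**Proof of Corollary 1:**

The network of [11] has a 4-ary solution but no linear solution over any finite field in any dimension. Theorem 1A and 1B give the first claim.

The network of [12] has capacity 1 but is solvable over no alphabet. The normalized entropy vectors of codes with rates tending to 1 have a limit point, which is a limit solution of its system. Theorem 1A and 1C give the second claim. ∎

**Proof of Theorem 4:**

Take the module of $\mathscr H_4$, with $x$ and $y$ in their original roles, and add the four terminals $(S_{c_j},y)$. The number of terminals is $8+12+1+4=25$.

**Upper bound:**

Consider a code with $b/a=1+s$. Both $(P_{c_j},S_{c_j})$ and $(y,S_{c_j})$ determine $\Sigma$. So Lemma 3A gives $H(P_{c_j}\mid y)\le2s$ for every $j$.

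By Lemma 3B and Lemma 1, some $j$ has $H(P_{c_j}\mid y)\ge3/4-6s$. Hence $s\ge3/32$, and $a/b\le32/35$.

**Achievability:**

Split $x\in F^{32}$ into four parts $(\alpha_l,\beta_l,\gamma_l)$, whose components have lengths 2, 3 and 3. For each $j$, write the six symbols $(\alpha_l)_{l\ne j}$ as two triples $(\kappa_j,\nu_j)$. Let $[\,\cdot\,]$ denote padding by zeros to length 32. Send

$$
\begin{aligned}
P_{n_l}&=\big(y+[\alpha_l,\beta_l],\ \gamma_l\big), & S_{n_l}&=\big(x+z-[\alpha_l],\ \beta_l\big),\\
P_{c_j}&=\big(y+[\kappa_j],\ \nu_j\big), & S_{c_j}&=\big(x+z,\ \kappa_j\big),\\
D_{\{c_j\}\to n_l}&=y+[\alpha_l], & E&=x+y.
\end{aligned}
$$

Each link carries at most 35 symbols. From $P_{c_j}$ and $y$, the link $D_{\{c_j\}\to n_l}$ learns $\alpha_l$. From the $P_{n_l}$ and $y$, the link $E$ learns $x$.

Every terminal adds the length-32 components of its two inputs. The terminal $(P_{n_l},S_{n_l})$ then subtracts $[0,\beta_l]$, and the terminal $(P_{c_j},S_{c_j})$ subtracts $[\kappa_j]$. All terminals obtain $\Sigma$. ∎

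## V. Conclusion

When one of the two parameters of a sum-network is bounded and the other is free, the threshold for decidability is now exact. With two sources or two terminals, connectivity decides solvability. With three sources or three terminals, no algorithm does, even for networks of constant depth.

Our reductions need the free parameter to grow. They do not address a fixed number of both sources and terminals, such as the 4s/4t case. We have also not determined whether achievability of rate 1 in the limit, by arbitrary codes, is decidable for three terminals.
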